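\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ia}{i\mathfrak{a}^{\ast}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exceptional eigenvalues on $GL(3)$ along the walls of the Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $O(T^{3-6\sigma+\eps})$ Maa{\ss} cusp forms for $SL_3(\mathbb Z)$ with spectral parameter at most $T$ violate the archimedean Ramanujan conjecture by $\sigma$ or more. Blomer's density theorem gives the exponent $3-4\sigma$. We prove the corresponding bound in windows of every length, together with a log-free version, and deduce an asymptotic weighted Weyl law in shrinking discs. An appendix contains a density theorem for $GL(n)$.
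\end{abstract}

\maketitle

\section{Introduction}

The Kuznetsov formula limits how often the Ramanujan conjecture can fail: one inserts a test function that is large on the non-tempered spectrum and estimates the resulting Kloosterman sums. For $GL(3)$ this was first done by Blomer \cite{Bl}. In this paper we strengthen his density theorem and his local Weyl law.

Let $\{\phi_j\}$ be an orthogonal basis of Hecke--Maa{\ss} cusp forms for $SL_3(\mathbb Z)$. The Langlands parameter $\mu^{(j)}$ of $\phi_j$ lies in $\mathfrak a^{\ast}_{\mathbb C}=\{\mu\in\mathbb C^3:\mu_1+\mu_2+\mu_3=0\}$ and is defined up to the Weyl group $W=S_3$. We call $\phi_j$ tempered if $\mu^{(j)}\in\ia$, and exceptional otherwise. By unitarity and the Kim--Sarnak bound \cite{KS}, an exceptional form has
\begin{equation}\label{exc}
\mu^{(j)}=(\rho_j+i\gamma_j,\,-2i\gamma_j,\,-\rho_j+i\gamma_j),\qquad \gamma_j\in\mathbb R,\quad 0<\rho_j\leq 5/14 .
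\end{equation}
Thus the exceptional spectrum lies over the walls of the Weyl chambers. Let $N(\sigma,T)$ be the number of exceptional forms with $|\gamma_j|\leq T$ and $\rho_j\geq\sigma$. Miller \cite{Mi} proved $N(0,T)=o(T^5)$, and the trace formula gives $N(0,T)\ll T^3$, see \cite{LM,FM}. Blomer's density theorem \cite[Theorem 2]{Bl} is the estimate
\begin{equation}\label{blomer}
\sum_{\substack{\phi_j\text{ exceptional}\\ \gamma_j=T+O(1)}}T^{4\rho_j}\ll T^{2+\eps},
\end{equation}
which implies $N(\sigma,T)\ll T^{3-4\sigma+\eps}$. Our main result shows that the saving grows with the length of the window.

\begin{theorem}\label{thm1}
For $1\leq M\leq T$ and $\eps>0$ we have
\[
\sum_{\substack{\phi_j\ \mathrm{exceptional}\\ T\leq|\gamma_j|\leq T+M}}(T^2M)^{2\rho_j}\ll_\eps (T^2M)^{1+\eps}.
\]
\end{theorem}

The case $M=1$ is \eqref{blomer}. A unit neighbourhood of the relevant piece of the wall has Plancherel measure $\asymp T^2M$. So for every $M$ the resulting count $(T^2M)^{1-2\sigma+\eps}$ interpolates linearly, in the exponent, between the size of the family at $\sigma=0$ and the Jacquet--Shalika bound at $\sigma=1/2$. The case $M=T$ has the following consequences.

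\begin{cor}\label{cor}
For $T\geq 1$ and $\sigma\geq 0$ we have
\[
N(\sigma,T)\ll_\eps T^{3-6\sigma+\eps}.
\]
If $0<\delta<1$, then all but $O_\eps(T^{1-\delta+\eps})$ positive integers $m\leq T$ satisfy
\[
\sum_{\substack{\phi_j\ \mathrm{exceptional}\\ m\leq|\gamma_j|\leq m+1}}T^{6\rho_j}\leq T^{2+\delta},
\]
and for these $m$ every form in the sum has $\rho_j\leq 1/3+\delta/6$.
\end{cor}

In almost all unit windows, therefore, the exponent $4$ in \eqref{blomer} becomes $6$, and every form satisfies a bound stronger than $5/14$. The later density theorems \cite{BBR,BBM,Bl2} concern finite places or the level aspect. The Rankin--Selberg method of Lichtman and Pascadi \cite{LP} does apply to $N(\sigma,T)$. Even if one uses the drop of the conductor to $T^5$ (see the appendix), it gives the exponent $\frac{5}{4\sigma}(1-2\sigma)$, which is at least $\frac72(1-2\sigma)$ in the range \eqref{exc}. Our exponent is $3(1-2\sigma)$.

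Put $\omega_j=\operatorname{res}_{s=1}L(\phi_j\times\tilde\phi_j,s)$. Theorem \ref{thm1} is a consequence of the following weighted estimate, which retains a saving for arbitrarily small $\rho_j$.

\begin{theorem}\label{thm2}
For $T\geq3$, $1/\log T\leq M\leq T$ and $\eps>0$ we have
\[
\sum_{\substack{\phi_j\ \mathrm{exceptional}\\ T\leq|\gamma_j|\leq T+M}}\frac{(T^2M)^{(2-\eps)\rho_j}}{\omega_j}\ll_\eps\frac{T^2M}{(\log T)^3}.
\]
\end{theorem}

This is precise enough to count tempered forms right up to the walls. In \cite[Theorem 1]{Bl} the order of magnitude of $\sum\omega_j^{-1}$ is determined over balls of large constant radius. Buttcane \cite{Bu2} obtained an asymptotic formula for forms of weight one, in balls whose radius is at least a small power of the spectral parameter. Let
\[
\beta(\mu)=\prod_{k<l}|\mu_k-\mu_l|\tanh\Bigl(\frac\pi2|\mu_k-\mu_l|\Bigr),\qquad
\mathcal C=\{\mu\in\ia:\Im\mu_1\geq\Im\mu_2\geq\Im\mu_3\},
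\]
and choose the parameters of tempered forms in $\mathcal C$.

\begin{theorem}\label{thm3}
There is an absolute constant $c_0>0$ such that the following holds. Let $\lambda\in\mathcal C$ with $T=\|\lambda\|$ sufficiently large, let $1/\log T\leq r\leq T/2$, and let $\Omega=\{\mu\in\mathcal C:\|\mu-\lambda\|\leq r\}$. Then
\[
\sum_{\mu^{(j)}\in\Omega}\frac1{\omega_j}=c_0\Bigl(1+O\Bigl(\frac1{r\log T}\Bigr)\Bigr)\int_\Omega\beta(\mu)\,d\mu .
\]
\end{theorem}

We describe the idea behind Theorem \ref{thm2}. For a test function of size $X^{2\rho}$ on a unit window at height $\gamma\asymp T$, the essential part of the Kloosterman term has the shape
\[
T\sum_{D_1D_2\ll (X/T)^2}\frac{S(\pm1,\pm1,1,1,D_1,D_2)}{D_1D_2}\Bigl(\frac{D_1}{D_2}\Bigr)^{3i\gamma}.
\]
There is no other oscillation in $\gamma$, because the phases of the two large gamma factors cancel. Integrating over a window of length $M$ therefore confines the moduli to $|D_1-D_2|\ll D_1/M$. The Kloosterman term stays of size $X$, while the diagonal term grows to $T^2M$. This is an archimedean relative of the gain from averaging over the nebentypus in Humphries' density theorem for $\Gamma_1(q)\subseteq SL_2(\mathbb Z)$ \cite{Hu}.

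The Ramanujan conjecture predicts that the sum in Theorem \ref{thm1} is empty. We do not prove this, nor do we improve the exponent $4$ in \eqref{blomer} for every individual window. Passing $X=T^2M$ with our method would require cancellation between Kloosterman sums to different moduli. In higher rank, however, another argument goes beyond linear interpolation. Let $N_n(\sigma,T)$ count the everywhere unramified cuspidal representations of $PGL(n)$ over $\mathbb Q$ whose archimedean parameter satisfies $\|\mu\|\leq T$ and $\max_k\Re\mu_k\geq\sigma$.

\begin{theorem}\label{thm4}
For $n\geq3$, $1/4<\sigma<1/2$ and $T\geq1$ we have
\[
N_n(\sigma,T)\ll_{n,\sigma,\eps}T^{\frac{n^2-4}{2}(1-\sqrt{4\sigma-1})+\eps}.
\]
\end{theorem}

The method of \cite{LP} gives the larger exponent $(n^2-4)\frac{1-2\sigma}{4\sigma}$. The analogue of Corollary \ref{cor} would be the exponent $\frac12(n-2)(n+3)(1-2\sigma)$, and Theorem \ref{thm4} is stronger than this precisely when $\sigma>\frac12-\frac{n+2}{(n+3)^2}$. For each $n\geq4$, part of that range is left open by the bounds of \cite{KS,LRS}. For $n=3$ it begins at $13/36$, slightly above $5/14$, so nothing is gained there.

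\section{The Kuznetsov formula}

We write $\br z=1+|z|$, with the same notation for vectors, and $(z)_n=z(z+1)\cdots(z+n-1)$. The letters $\eps$ and $A$ denote arbitrarily small and large constants, on which implied constants may depend. The measure $d\mu$ is Lebesgue measure on $\ia$ or on a translate of it. By \cite[Lemmas 1 and 2]{Bl} and Weyl's law,
\begin{equation}\label{crude}
\br{\mu^{(j)}}^{-3}\ll\omega_j\ll\br{\mu^{(j)}}^{\eps},\qquad \sum_{\|\mu^{(j)}\|\leq Z}\omega_j^{-1}\ll \br Z^{8}.
\end{equation}

We use the coordinates
\[
a=\mu_1-\mu_2,\qquad b=\mu_2-\mu_3,\qquad c=a+b,\qquad u=\frac{a+b}2,\qquad v=\frac{a-b}2=-\frac32\mu_2 .
\]
The point \eqref{exc} has $u=\rho_j$ and $v=3i\gamma_j$. Put
\[
P(\mu)=(1-a^2)(1-b^2)(1-c^2),\qquad \Pi(\mu)=(\br a\br b\br c)^2,
\]
\[
g(z)=\frac{1-z^2}{\Gamma(z)\cos(\pi z/2)},\qquad g_0(z)=(1-z^2)\,z\tan(\pi z/2).
\]
Both $g$ and $g_0$ are holomorphic in $|\Re z|<3$. For $0\leq\Re z\leq2$, Stirling's formula gives
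\begin{equation}\label{stirling}
g(z)\ll\br z^{5/2-\Re z},\qquad g_0(z)\ll\br z^3,\qquad
\frac{g'}{g}(z)=-\log|\Im z|+O\Bigl(\frac1{|\Im z|}\Bigr)\quad(|\Im z|\geq1).
\end{equation}
For non-zero real $y,x_1,x_2$ define
\begin{align*}
K_4(y,\mu)&=g_0(a)g(b)g(c)\,|y|^{-\mu_3}\sum_{n\geq0}\frac{(iy)^n}{n!\,(1+b)_n(1+c)_n},\\
K(x,\mu)&=g(a)g(b)g(c)\,|x_1|^{-\mu_3}|x_2|^{\mu_1}\,\mathcal R(x,\mu),\\
\mathcal R(x,\mu)&=\sum_{m,n\geq0}\frac{(1+c+m)_n\,x_1^mx_2^n}{m!\,n!\,(1+b)_m(1+a)_n(1+c)_n}.
\end{align*}
These are needed at the points
\begin{equation}\label{points}
y=\pm\frac{8\pi^3}{D^3},\qquad x_1=\pm\frac{4\pi^2D_2}{D_1^2},\qquad x_2=\pm\frac{4\pi^2D_1}{D_2^2}\qquad(D,D_1,D_2\in\mathbb N),
\end{equation}
where
\begin{equation}\label{powers}
|y|^{-\mu_3}=(2\pi/D)^{b+c},\qquad |x_1|^{-\mu_3}|x_2|^{\mu_1}=(4\pi^2)^cD_1^{-b}D_2^{-a}.
\end{equation}

Call an entire function $f$ on $\mathfrak a^\ast_{\mathbb C}$ admissible if it decays rapidly in $\Im\mu$, locally uniformly in $\Re\mu$. Put $f^W=\sum_{w\in W}f\circ w$, $\tilde f(\mu)=f(-\mu)$, and
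\[
\Psi_f(y)=\int_{\ia}f^W(\mu)K_4(y,\mu)\,d\mu,\qquad \Phi_f(x)=\int_{\ia}f^W(\mu)K(x,\mu)\,d\mu .
\]

\begin{prop}\label{kuz}
There are a constant $c_0>0$ and a positive measure $\mathfrak e$ on $\ia$, of mass $O(\br\xi^{1+\eps})$ on the unit disc about any $\xi$, with the following property. If $f$ is admissible and $h=Pf^W$, then
\[
\sum_j\frac{h(\mu^{(j)})}{\omega_j}+\int_{\ia}h\,d\mathfrak e=c_0\int_{\ia}P(\mu)f(\mu)\beta(\mu)\,d\mu+\mathcal K(f),
\]
where, with $y$ and $x$ as in \eqref{points},
\begin{equation}\label{kloo}
\mathcal K(f)\ll\sum_\pm\sum_D\bigl(|\Psi_f(y)|+|\Psi_{\tilde f}(y)|\bigr)+\sum_{\pm,\pm}\sum_{D_1,D_2}\frac{(D_1,D_2)^{1/2}}{(D_1D_2)^{1/2-\eps}}|\Phi_f(x)|.
\end{equation}
\end{prop}

This is the Kuznetsov formula \cite[Theorem 4]{Bu1} with all Fourier indices equal to $1$, and with the power series kernels of \cite[Theorem 1]{Bu1}. We have absorbed $P$ and the spectral measure into the kernels. For the normalization by $\omega_j$ see \cite[Section 3]{BB}. In \eqref{kloo} the Kloosterman sums for the long Weyl element are bounded by Stevens' theorem \cite{St}, in the form \cite[Lemma 3]{Bl}, and the others trivially. The measure $\mathfrak e$ is the contribution of the Eisenstein series. It is supported on $\ia$ because $SL_2(\mathbb Z)$ has no exceptional eigenvalues. Its mass is estimated in \cite[Section 9]{Bl}, using Weyl's law for $SL_2(\mathbb Z)$ and lower bounds for $L$-functions on the line $\Re s=1$.

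The substitution $\mu\mapsto(-\mu_3,-\mu_2,-\mu_1)$ interchanges $a$ and $b$, and gives
\begin{equation}\label{dual}
\Phi_f(x_1,x_2)=\Phi_{\tilde f}(x_2,x_1).
\end{equation}

\section{Kernel functions}

We call a pair $D_1,D_2$ balanced if $D_2\leq D_1^2$ and $D_1\leq D_2^2$, that is, if $|x_1|,|x_2|\leq4\pi^2$. For such pairs the power series can be used directly. If $D_2>D_1^2$, we sum the series in $x_1$ to a Bessel function. Put
\[
\mathcal I_b(x)=\sum_{m\geq0}\frac{x^m}{m!\,\Gamma(1+b+m)},\qquad
\mathcal B_b(x)=\frac{\pi}{\sin(\pi b/2)}\bigl(|x|^{-b}\mathcal I_{-b}(x)-\mathcal I_b(x)\bigr).
\]

\begin{lemma}\label{bessel}
The function $\mathcal B_b(x)$ is entire in $b$. There is an absolute constant $C$ such that, uniformly for real $x$ with $|x|\geq1$, $0\leq\sigma=\Re b\leq2$ and $k\geq0$,
\[
x^k\mathcal B_b^{(k)}(x)\ll k!\,C^k(\br b+|x|^{1/2})^k\,|x|^{-\sigma/2}\br b^{\sigma+1/4}.
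\]
\end{lemma}

\textbf{Proof.} Let $w=|x|^{1/2}$. Then $w^b\mathcal I_b(x)$ equals $I_b(2w)$ for $x>0$ and $J_b(2w)$ for $x<0$. For $|\Re b|<1$, the Mehler--Sonine integrals \cite[10.9.8, 10.32.7]{DLMF} give
\[
\mathcal B_b(x)=\sum_\pm\int_0^\infty e^{\pm i(t-x/t)}\,t^{-b}\,\frac{dt}t .
\]
With $t=we^z$, the quantity $t-x/t$ is $2w\sinh z$ or $2w\cosh z$. Keep the segment $-1\leq z\leq1$. Move each of the two remaining half-lines to $|\Im z|=1/\br b$, on the side where the exponential decays, and join it to the segment vertically. The exponential then has modulus at most $1$ on the whole path, and at most $\exp(-we^{|\Re z|}/(2\br b))$ on the half-lines.

The new integral is entire in $b$ and can be differentiated in $x$ with the $t$-contour held fixed. The operator $x^k\partial_x^k$ produces a factor of modulus $|x/t|^k\leq(we^{|\Re z|})^k$, and $t^{-b}\ll w^{-\sigma}e^{\sigma|\Re z|}$. The bounded part of the path contributes $O((ew)^kw^{-\sigma})$. After the substitution $r=we^{|\Re z|}\geq1$, the half-lines contribute
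\[
\ll w^{-\sigma}\int_0^\infty r^{k+\sigma+1/4}e^{-r/(2\br b)}\frac{dr}r=w^{-\sigma}\,\Gamma(k+\sigma+\tfrac14)\,(2\br b)^{k+\sigma+1/4}.
\]
The lemma follows. \qed\\

Since $f^W$ is symmetric, we may replace $K$ in the definition of $\Phi_f$ by
\[
K^\ast(x,\mu)=\tfrac12\bigl(K(x,(\mu_1,\mu_2,\mu_3))+K(x,(\mu_1,\mu_3,\mu_2))\bigr).
\]

\begin{lemma}\label{kernels}
Write $\sigma_1=\Re a$ and $\sigma_2=\Re b$. In the region $\sigma_1,\sigma_2\geq0$, $\sigma_1+\sigma_2\leq2$, the following kernels are holomorphic and satisfy
\begin{align}
K_4&\ll\Pi\,\br a\br b^{\frac12-\sigma_2}\br c^{\frac12-\sigma_1-\sigma_2}D^{-\sigma_1-2\sigma_2},\label{k4}\\
K&\ll\Pi\,\br a^{\frac12-\sigma_1}\br b^{\frac12-\sigma_2}\br c^{\frac12-\sigma_1-\sigma_2}D_1^{-\sigma_2}D_2^{-\sigma_1}&&\text{for balanced pairs},\label{kb}\\
K^\ast&\ll\Pi\,\br a^{\frac12-\sigma_1}\br b^{\frac54+\sigma_2}\br c^{\frac12-\sigma_1-\sigma_2}D_2^{-\sigma_1-\sigma_2/2}&&\text{for }D_2>D_1^2.\label{ku}
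\end{align}
\end{lemma}

\textbf{Proof.} We have $|(1+z)_n|\geq1$ for $\Re z\geq0$, and
\begin{equation}\label{binom}
\Bigl|\frac{(1+c+m)_n}{(1+c)_n}\Bigr|\leq\prod_{l=1}^n\Bigl(1+\frac ml\Bigr)\leq2^{m+n}.
\end{equation}
Hence the series in $K_4$ is $O(1)$, and so is $\mathcal R$ for balanced pairs. Now \eqref{k4} and \eqref{kb} follow from \eqref{stirling} and \eqref{powers}.

For \eqref{ku} put $\vartheta=x_1\partial_{x_1}$. Since $g(b)\Gamma(1+b)=g_0(b)/\sin(\pi b/2)$, we have for $\mu\in\ia$
\[
K=g(a)g_0(b)g(c)|x_2|^{\mu_1}\sum_{n\geq0}\frac{x_2^n\,(1+\mu_1+\vartheta)_n}{n!\,(1+a)_n(1+c)_n}\Bigl[\frac{|x_1|^{-\mu_3}\mathcal I_b(x_1)}{\sin(\pi b/2)}\Bigr].
\]
Interchanging $\mu_2$ and $\mu_3$ sends $(a,b,c)$ to $(c,-b,a)$, so it affects only the square bracket. The average of the two brackets is $-(2\pi)^{-1}|x_1|^{-\mu_3}\mathcal B_b(x_1)$. Moving $|x_1|^{-\mu_3}$ to the left of the differential operator replaces $\mu_1$ in it by $c$. The Chu--Vandermonde identity gives
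\[
(1+c+\vartheta)_n=\sum_{k=0}^n\binom nk\frac{(1+c)_n}{(1+c)_k}\,x_1^k\partial_{x_1}^k .
\]
Therefore
\[
K^\ast=-\frac{g(a)g_0(b)g(c)}{2\pi}|x_1|^{-\mu_3}|x_2|^{\mu_1}\sum_{0\leq k\leq n}\frac{x_2^n\,x_1^k\mathcal B_b^{(k)}(x_1)}{k!\,(n-k)!\,(1+a)_n(1+c)_k}.
\]
In the stated region $|l+a||l+c|\geq l\br b/3$ for all $l\geq1$, so that $|(1+a)_n(1+c)_k|\geq k!\,(\br b/3)^k$. If $D_2>D_1^2$, then $x_2\ll1$ and $x_2|x_1|^{1/2}\ll1$. By Lemma \ref{bessel} the double series converges locally uniformly and is $O(|x_1|^{-\sigma_2/2}\br b^{\sigma_2+1/4})$. Together with \eqref{stirling} and \eqref{powers} this proves \eqref{ku}. \qed

\section{The Kloosterman terms}

By \eqref{dual}, the pairs with $D_1>D_2^2$ are treated like those with $D_2>D_1^2$, with $\tilde f$ in place of $f$. Note also that the double sum in \eqref{kloo} converges if $\Phi_f(x)$ is replaced by $(D_1D_2)^{-2/3}$. We begin with a general bound, similar to one in \cite{Bu2}.

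\begin{lemma}\label{general}
For admissible $f$ we have
\[
\mathcal K(f)\ll\max_\eta\int_{\Re\mu=\eta}|f(\mu)|\,\Pi(\mu)\,d\mu,
\]
where $\eta$ runs over the real vectors in $\mathfrak a^\ast_{\mathbb C}$ with $|\eta_k-\eta_l|\leq2$ for all $k,l$.
\end{lemma}

\textbf{Proof.} Shift the contour to $(\sigma_1,\sigma_2)=(0,2)$, $(1,1)$ and $(2,0)$ in the situations \eqref{k4}, \eqref{kb} and \eqref{ku}, respectively. Each of $\br a,\br b,\br c$ is at most the product of the other two. So the first kernel is $O(\Pi D^{-4})$ and the other two are $O(\Pi(D_1D_2)^{-1})$. \qed\\

Fix a smooth even function $k_0\geq0$ with integral $1$ and support exactly $[-1/2,1/2]$, and let $\kappa(z)=(\int k_0(t)e^{zt}dt)^2$. This function is even, entire, and non-negative on $\mathbb R\cup i\mathbb R$. Moreover
\begin{equation}\label{kappa}
\kappa(z)\ll e^{|\Re z|}\br z^{-A},\qquad \kappa(it)\geq\tfrac12\quad(-1\leq t\leq1),\qquad \kappa(t)\gg_\delta e^{(1-\delta)t}\quad(t\geq0,\ \delta>0).
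\end{equation}
The next proposition is the key estimate. Its first term does not depend on $M$.

\begin{prop}\label{wall}
Let $T$ be large, $1/\log T\leq M\leq T$ and $2\leq X\leq T^3$. Put $\ell=\frac1{16}\log T$, $I=[3T,3T+3M]$ and
\begin{equation}\label{test}
f(\mu)=T^{-4}\,\kappa(2u\log X)\int_I\kappa(\ell(v-i\tau))\,d\tau .
\end{equation}
Then
\[
\mathcal K(f)\ll X^{1+\eps}+MT^{1/2}X^{1/2+\eps}+MT^{15/8}.
\]
\end{prop}

\textbf{Proof.} We have $f^W=2(f_a+f_b+f_c)$, where $f_c=f$, and $f_a$, $f_b$ arise from \eqref{test} on replacing $(u,v)$ by $(a/2,-3\mu_3/2)$ and $(b/2,-3\mu_1/2)$, respectively.

Consider $f_a$ and $f_b$ first. We shift the contour to $(\sigma_1,\sigma_2)=(0,2)$ for $f_a$ and to $(2,0)$ for $f_b$. In both cases the variable playing the role of $u$ stays purely imaginary, so no power of $X$ appears. The variable playing the role of $v$ acquires real part $\pm2$, which costs $e^{2\ell}=T^{1/8}$. Up to powers of $\br u\br{v-i\tau}$, which are absorbed by \eqref{kappa}, the root named in the subscript has size $1$ and the other two have size $T$. Lemma \ref{kernels} then gives the following bounds.
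\[
\begin{array}{c|ccc}
&T^{-4}K_4&T^{-4}K\ \ (\text{balanced})&T^{-4}K^\ast\ \ (D_2>D_1^2)\\ \hline
f_a&T^{-3}D^{-4}&T^{-3}D_1^{-2}&T^{7/4}D_2^{-1}\\
f_b&T^{-1/2}D^{-2}&T^{-3}D_2^{-2}&T^{-3}D_2^{-2}
\end{array}
\]
The entries in the last two columns are at most $T^{7/4}(D_1D_2)^{-2/3}$. Hence all these terms contribute $O(MT^{15/8})$ to \eqref{kloo}.

The kernel $K_4$ is symmetric in $\mu_1,\mu_2$, so it has the same integral against $f_c$ as against $f_b$. Likewise $K^\ast$ has the same integral against $f_c$ as against $f_a$. Passing from $f$ to $\tilde f$ replaces $I$ by $-I$, which affects none of these bounds.

It remains to estimate $\Phi_c=\int f(\mu)K(x,\mu)\,d\mu$ for balanced pairs. We shift to $\Re u=\sigma\in[0,1]$, $\Re v=0$, and replace $v$ by $v+i\tau$. By \eqref{powers}, $\Phi_c$ is a constant multiple of
\[
T^{-4}\int_{(\sigma)}\int_{(0)}\kappa(2u\log X)\,\kappa(\ell v)\,\frac{(4\pi^2)^{2u}g(2u)}{(D_1D_2)^{u}}\int_I\Bigl(\frac{D_1}{D_2}\Bigr)^{v+i\tau}G(u,v+i\tau)\,d\tau\,dv\,du,
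\]
where $G(u,v)=g(u+v)g(u-v)\mathcal R(x,\mu)$. The range $\max(|u|,|v|)>T$ contributes $O(T^{-A}(D_1D_2)^{-\sigma})$.

In the remaining range $a=u+v+i\tau$ and $b=u-v-i\tau$ have imaginary parts of size $T$, so $G\ll T^{5-2\sigma}$. By \eqref{stirling},
\[
\frac{\partial}{\partial\tau}\log\bigl(g(a)g(b)\bigr)=i\log\Bigl|\frac{\Im b}{\Im a}\Bigr|+O\Bigl(\frac1T\Bigr)\ll\frac{\br u}{T}.
\]
Since $c=2u$ is fixed, differentiating the $(m,n)$-term of $\mathcal R$ with respect to $\tau$ multiplies it by $O((m+n)/T)$. Thus $\partial_\tau\mathcal R\ll1/T$ by \eqref{binom}, and $\partial_\tau G\ll\br uT^{4-2\sigma}$. We estimate the $\tau$-integral either trivially or by one integration by parts. As $M\leq T$, this gives
\begin{equation}\label{key}
\Phi_c\ll T\Bigl(\frac{X^2}{T^2D_1D_2}\Bigr)^{\sigma}\min\Bigl(M,\frac{D_1+D_2}{|D_1-D_2|}\Bigr).
\end{equation}

For $D_1\neq D_2$ take $\sigma=1/2+2\eps$, and write $D_i=dc_i$ with $d=(D_1,D_2)$. The contribution to \eqref{kloo} is
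\[
\ll X^{1+4\eps}\sum_d\frac1{d^{3/2}}\sum_{c_1>c_2}\frac{1}{c_1^{\eps}\,c_2\,(c_1-c_2)}\ll X^{1+4\eps}.
\]
For $D_1=D_2$ take $\sigma=1/4+2\eps$. The contribution is
\[
\ll MT(X/T)^{1/2+4\eps}\sum_DD^{-1-2\eps}\ll MT^{1/2}X^{1/2+4\eps}.
\]
This completes the proof. \qed

\section{Proofs of the theorems}

\textbf{Proof of Theorem \ref{thm2}.} We may assume that $T$ is large and, by passing to dual forms, that $\gamma_j>0$. Fix a small $\delta>0$, and apply Proposition \ref{kuz} to the function \eqref{test} with $X=(T^2M)^{1-\delta}$. We have $X\leq T^{3-3\delta}$ and $\beta(\mu)\ll|u|^2\br a\br b$. By Proposition \ref{wall}, with $\eps$ small in terms of $\delta$, the right hand side of the formula is
\[
\ll\frac{T^2M}{\ell(\log X)^3}+X^{1+\eps}+MT^{1/2}X^{1/2+\eps}+MT^{15/8}\ll_\delta\frac{T^2M}{(\log T)^4}.
\]

On $\ia$ we have $h\geq0$, so the tempered forms and the Eisenstein series may be dropped. At an exceptional point \eqref{exc},
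\[
P(\mu^{(j)})=(1-4\rho_j^2)\,|1-(\rho_j+3i\gamma_j)^2|^2\asymp\br{\gamma_j}^4 .
\]
Two of its Weyl translates have $(u,v)=(\pm\rho_j,3i\gamma_j)$, and there $f\geq0$. The other four have $|\Im u|=|\Im v|=3|\gamma_j|/2$. For these, $|u|+|v-i\tau|\gg T+|\gamma_j|$ whenever $\tau\in I$, so their total contribution is $O(T^{-A})$ by \eqref{kappa} and \eqref{crude}.

If $T\leq\gamma_j\leq T+M$, then $3\gamma_j\in I$. Since $M\geq1/\log T$, \eqref{kappa} gives
\[
P(\mu^{(j)})f(\mu^{(j)})\gg_\delta X^{2(1-\delta)\rho_j}/\log T .
\]
We conclude that
\[
\sum_{\substack{\phi_j\text{ exceptional}\\ T\leq\gamma_j\leq T+M}}\frac{(T^2M)^{2(1-\delta)^2\rho_j}}{\omega_j}\ll_\delta\frac{T^2M}{(\log T)^3},
\]
and $\delta$ is arbitrarily small. \qed\\

\textbf{Proof of Theorem \ref{thm1} and Corollary \ref{cor}.} Theorem \ref{thm1} follows from Theorem \ref{thm2} and the upper bound for $\omega_j$ in \eqref{crude}. Apply it to the dyadic ranges $T'\leq|\gamma_j|\leq2T'$ with $1\leq T'\leq T$, and use $(T/T')^{6\rho_j}\leq(T/T')^3$. Only finitely many exceptional forms have $|\gamma_j|\leq1$, so
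\[
\sum_{\substack{\phi_j\text{ exceptional}\\|\gamma_j|\leq T+1}}T^{6\rho_j}\ll T^{3+\eps}.
\]
Both parts of the corollary now follow from Markov's inequality. \qed\\

\textbf{Proof of Theorem \ref{thm3}.} We use the smoothing argument of \cite{DKV} at scale $1/L$, where $L=\frac12\log T$. Let $k(\mu)$ be the multiple of $\kappa(Lu)\kappa(Lv)$ that has integral $1$ over $\ia$. For $\xi\in\ia$ with $T/4\leq\|\xi\|\leq2T$, apply Proposition \ref{kuz} to $f(\mu)=k(\mu-\xi)/P(\xi)$, noting that $\Pi(\mu)\ll P(\xi)\br{\mu-\xi}^6$. The Eisenstein term is $O(T^{1+\eps})$, and $\mathcal K(f)\ll e^{2L}=T$ by Lemma \ref{general}.

An exceptional form contributes
\[
\ll L^2\,\omega_j^{-1}T^{\rho_j}\sum_{w\in W}\bigl(1+L\|\Im(w\mu^{(j)}-\xi)\|\bigr)^{-A}.
\]
By \eqref{crude} only $|\gamma_j|\asymp T$ matters. By Theorem \ref{thm2}, the sum of $\omega_j^{-1}T^{\rho_j}$ over an interval of length $1/L$ in $\gamma_j$ is then $O(T^2L^{-4})$. So the exceptional forms contribute $O(T^2L^{-2})$ in total. Define measures on $\ia$ by
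\[
\nu=\sum_{\phi_j\text{ tempered}}\omega_j^{-1}\sum_{w\in W}\delta_{w\mu^{(j)}},\qquad d\nu_0=c_0\beta(\mu)\,d\mu .
\]
We have shown that
\begin{equation}\label{smooth}
\int\frac{P(\mu)}{P(\xi)}\,k(\mu-\xi)\,d(\nu-\nu_0)(\mu)\ll\frac{T^2}{L^2}.
\end{equation}

Let $d(\mu)$ be the distance from $\mu$ to the walls. For $\|\mu\|\asymp T$ we have $\beta(\mu)\asymp T^2\min(d(\mu),d(\mu)^2)$. The integrand in \eqref{smooth} is non-negative, and it is $\gg L^2$ for $\|\mu-\xi\|\leq1/(2L)$. Hence
\begin{equation}\label{local}
(\nu+\nu_0)\bigl(\{\|\mu-\xi\|\leq1/(2L)\}\bigr)\ll L^{-2}\bigl(\beta(\xi)+T^2L^{-2}\bigr).
\end{equation}
Put $B=\max_\Omega\beta$. Since $\lambda+\mathcal C\subseteq\mathcal C$, the set $\Omega$ contains a disc of radius $\asymp r$ on which $d(\mu)\asymp d(\lambda)+r$. Therefore
\begin{equation}\label{B}
\nu_0(\Omega)\asymp r^2B,\qquad B\gg T^2\min(r,r^2)\gg T^2r/L\gg T^2/L^2 .
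\end{equation}

We integrate \eqref{smooth} over $\xi\in\Omega$. The right hand side becomes $O(r^2T^2/L^2)=O(rB/L)$. On the left we use
\[
\frac{P(\mu)}{P(\xi)}=1+O\Bigl(\frac{\|\mu-\xi\|\br{\mu-\xi}^{O(1)}}{1+d(\mu)}\Bigr),
\]
which yields
\[
\int_\Omega\frac{P(\mu)}{P(\xi)}k(\mu-\xi)\,d\xi=\mathbf 1_\Omega(\mu)+O\Bigl(\bigl(1+L\dist(\mu,\partial\Omega)\bigr)^{-A}+\frac{\mathbf 1_\Omega(\mu)}{L(1+d(\mu))}\Bigr).
\]
The two error terms are integrated against $\nu+\nu_0$ by means of \eqref{local}; the range $\|\mu\|\notin[T/4,2T]$ is negligible by \eqref{crude}. The boundary of the convex set $\Omega$ is covered by $O(rL)$ discs of radius $1/L$, and the right hand side of \eqref{local} is $\ll BL^{-2}(1+L\dist(\xi,\Omega))^2$. So the first error term contributes $O(rB/L)$, and in particular $\nu(\partial\Omega)\ll rB/L$. The second contributes $O(r^2\min(B,T^2)/L)$, which is $O(rB/L)$ by \eqref{B}.

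Thus $\nu(\Omega)=\nu_0(\Omega)+O(rB/L)$. The sum in the theorem differs from $\nu(\Omega)$ by at most $\nu(\partial\Omega)$, and \eqref{B} finishes the proof. \qed

\section{Appendix: higher rank}

Here we prove Theorem \ref{thm4}. We start, as Lichtman and Pascadi \cite{LP} do, from the trivial zeros used in \cite{LRS} and the positivity of the matrices of Rankin--Selberg coefficients. Instead of estimating the dual sum entry by entry, we show that the Hilbert--Schmidt norm satisfies a recursive inequality. This is reminiscent of Heath-Brown's treatment of the quadratic large sieve \cite{HB}.

Let $T$ be large and $Q=T^{n^2-4}$. For each representation $\pi_i$ to be counted, let $\zeta_i$ be a coordinate of $\mu^{(i)}$ with maximal real part. By unitarity $-\bar\zeta_i$ is another coordinate. At the cost of a factor $O(\log T)$ we may restrict to representations $\pi_1,\dots,\pi_R$ with
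\[
s/2\leq\Re\zeta_i\leq s/2+1/\log T,\qquad\text{where }2\sigma\leq s<1 .
\]
Write $L_{ij}(w)=L(\pi_i\times\tilde\pi_j,w)=\sum_m\lambda_{ij}(m)m^{-w}$. By Cauchy's identity for Schur polynomials and multiplicativity, the $R\times R$ matrices
\[
\mathbf a(m)=\bigl(\lambda_{ij}(m)\,m^{-\zeta_i-\bar\zeta_j}\bigr)_{i,j}
\]
are positive semidefinite. In particular $\tr(\mathbf a(m)\mathbf a(m'))\geq0$ for all $m,m'$.

Fix a smooth non-increasing function $V$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Y\geq1$ put
\[
H(Y)=\sum_m\mathbf a(m)V(m/Y),\qquad F(Y)=\|H(Y)\|^2/R,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Then $F$ is continuous and non-decreasing, and $F(1)=R$. Li's bound $L_{ii}(1+\eps)\ll T^\eps$ \cite[Theorem 2]{Li} gives
\begin{equation}\label{diagonal}
0\leq H_{ii}(Y)\ll T^\eps Y^{1-s}\qquad(1\leq Y\leq Q^2).
\end{equation}

\begin{lemma}\label{recursion}
Fix $\eta>0$. If $1\leq N\leq Y\leq Q^2$, $1\leq N^\ast\leq Q$ and $YN^\ast\geq QT^\eta$, then
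\[
F(N)\ll T^\eps\bigl((NY)^{1-s}+(Q/Y^2)^{2s-1}F(N^\ast)\bigr).
\]
\end{lemma}

\textbf{Proof.} Let $i\neq j$ and $\zeta=\zeta_i+\bar\zeta_j$. The gamma factor of $L_{ij}(w)$ is $\prod_\lambda\Gamma_{\mathbb R}(w-\lambda)$, where $\Gamma_{\mathbb R}(w)=\pi^{-w/2}\Gamma(w/2)$ and $\lambda$ runs over the $n^2$ numbers $\mu_k^{(i)}+\overline{\mu_l^{(j)}}$. The completed $L$-function is entire, so $L_{ij}(\zeta)=0$. The multiset of the $\lambda$ is invariant under $\lambda\mapsto-\bar\lambda$, and the functional equation reads
\[
L_{ij}(w)=\mathcal X(w)\,\overline{L_{ij}(1-\bar w)},\qquad \mathcal X(w)=\prod_\lambda\frac{\Gamma_{\mathbb R}(1-w+\lambda)}{\Gamma_{\mathbb R}(w-\lambda)} .
\]
In the Mellin integral $H_{ij}(Y)=\frac1{2\pi i}\int L_{ij}(\zeta+z)\widehat V(z)Y^zdz$, the zero of $L_{ij}$ cancels the only pole of $\widehat V$. We shift to the left, apply the functional equation, and replace $z$ by $1-2\Re\zeta-z$. This gives
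\[
H_{ij}(Y)=\frac1{2\pi i}\int_{(2)}\mathcal X(1-\bar\zeta-z)\,\widehat V(1-2\Re\zeta-z)\,Y^{1-2\Re\zeta-z}\sum_m\frac{\overline{\mathbf a_{ij}(m)}}{m^z}\,dz .
\]
The factors in front of the sum are holomorphic in $\Re z>0$, because $\Re\lambda\geq-\Re\zeta$ and $\Re\zeta>1/2$. At least four of the $\lambda$ have imaginary part $\Im\zeta$. Pairing $\lambda$ with $-\bar\lambda$ in Stirling's formula, we obtain on each fixed line $\Re z>0$
\[
\mathcal X(1-\bar\zeta-z)\ll Q^{s-1/2+\Re z}\br z^{O(1)} .
\]

Insert $1=V(m/N^\ast)+(1-V(m/N^\ast))$ into the sum. The second part is $O(T^{-A})$, as one sees by shifting far to the right. For the first we shift to $\Re z=\eps$. Since $\tr(\mathbf a(m)\mathbf a(m'))\geq0$, on this line
\[
\Bigl\|\sum_m\overline{\mathbf a(m)}\,m^{-z}V(m/N^\ast)\Bigr\|\leq\|H(N^\ast)\| .
\]
Let $E$ be the off-diagonal part of $H(Y)$. Minkowski's inequality and $\|H(N^\ast)\|\geq R$ show that
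\[
\|E\|\ll T^\eps(Q/Y^2)^{s-1/2}\|H(N^\ast)\| .
\]
By positivity and \eqref{diagonal},
\[
\|H(N)\|^2\leq\tr\bigl(H(N)H(Y)\bigr)\ll T^\eps R(NY)^{1-s}+\|H(N)\|\,\|E\| .
\]
Hence $\|H(N)\|^2\ll T^\eps R(NY)^{1-s}+\|E\|^2$, which proves the lemma. \qed\\

\textbf{Proof of Theorem \ref{thm4}.} Put
\[
\alpha=\sqrt{2s-1},\qquad \theta=\frac{1-\alpha}{1+\alpha},\qquad p=\alpha(1-\alpha),
\]
so that $(1-s)(1-\theta)=p=\theta(2\alpha^2+p)$. Let $U$ be the maximum of $Z^pF(Q^{1/2}/Z)$ over $1\leq Z\leq Q^{1/2}$, and let $Z$ attain it. For small fixed $\eta>0$ apply Lemma \ref{recursion} with
\[
N=Q^{1/2}/Z,\qquad N^\ast=Q^{1/2}/Z^\theta,\qquad Y=Q^{1/2}Z^\theta T^\eta .
\]
Since $F(N^\ast)\leq UZ^{-p\theta}$, the powers of $Z$ cancel and we get
\[
U\ll T^{\eps+\eta}Q^{1-s}+T^{\eps-2\eta\alpha^2}U .
\]
Choose $\eps<\eta(4\sigma-1)$. For large $T$ the last term is absorbed by the left hand side, so $U\ll T^{2\eta}Q^{1-s}$. Finally
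\[
R=F(1)\leq UQ^{-p/2}\ll T^{2\eta}Q^{(1-\alpha)/2},
\]
and $\alpha\geq\sqrt{4\sigma-1}$. \qed

\end{document}
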